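\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{hyp}[thm]{Assumptions}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\def\ox{\otimes}
\def\cO{{\mathcal O}}
\def\cT{{\mathcal T}}
\def\PP{{\mathbb P}}
\def\al{\alpha}
\def\be{\beta}
\def\la{\lambda}
\def\si{\sigma}
\def\eps{\varepsilon}
\def\ph{\varphi}
\def\ls{\lesssim}
\def\gs{\gtrsim}
\def\wt{\widetilde}
\def\vol{\operatorname{vol}}
\def\Sym{\operatorname{Sym}}
\def\ch{\operatorname{ch}}
\def\step#1{\smallskip\underline{\it Step #1:}}

\title[The number of generations is bounded]{THE NUMBER OF GENERATIONS OF HETEROTIC CALABI-YAU MODELS WITHOUT FIVEBRANES IS BOUNDED}
\author{Claude}
\date{Autonomous unpublished manuscript}

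\begin{document}
\begin{abstract}
We prove that the third Chern class of a slope-semistable bundle $V$ with $c_1(V)=0$ and $c_2(V)=c_2(X)$ on a Calabi-Yau threefold $X$ is bounded in terms of the rank alone. The bound depends neither on $X$ nor on the K\"ahler class. So only finitely many net generation numbers occur in heterotic Calabi-Yau compactifications without fivebranes.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns holomorphic vector bundles $V$ on a simply connected Calabi-Yau threefold $X$ which are semistable for some K\"ahler class $J$ and satisfy
$$c_1(V)=0,\qquad c_2(V)=c_2(X).$$
The gauge bundle of a heterotic compactification without fivebranes is of this kind, and $|c_3(V)|/2$ is its net number of generations. Andreas and Curio \cite{AC} constructed such bundles as extensions on elliptic fibrations. We ask how large the number of generations can be when $X$, $J$ and $V$ all vary.

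\begin{thm}\label{main}
For every $r$ there is a number $N(r)$ with the following property. Let $X$ be a simply connected Calabi-Yau threefold and $J$ a K\"ahler class. Let $V=V_1\oplus V_2$ be a $J$-semistable vector bundle of rank $r$ with $c_1(V_1)=c_1(V_2)=0$, where $V_2=0$ is allowed. Suppose that $c_2(V)=c_2(X)$, or more generally that
\begin{equation}\label{anom}
c_2(V)\cdot D\le c_2(X)\cdot D\qquad\text{for all movable divisors } D.
\end{equation}
Then $|c_3(V_1)|\le N(r)$.
\end{thm}

What we prove is a bound depending only on $r$ and the Picard number of $X$. The latter is bounded by a recent theorem of K. Xu \cite{Xu}, which is used for nothing else.

For fixed $X$ and fixed $J$, the finiteness of the values of $c_3$ follows from the theorems of Maruyama and Langer \cite{La}, as observed in \cite{DZ}, \cite{AH}. The size of $c_3$ is discussed further by Douglas, Reinbacher and Yau \cite{DRY}. Two obstacles separate this from Theorem \ref{main}. First, Calabi-Yau threefolds are not known to form finitely many families, so no polarization of bounded degree is available. Secondly, a bundle may be stable only close to the boundary of the K\"ahler cone. This is the region where spectral bundles \cite{FMW} and their extensions in \cite{AC} are shown to be stable, and it had to be excluded in the finiteness result of \cite{CLM} for sums of line bundles. The case $V=TX$ of the theorem is Xu's bound for the Euler number.

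The paper is organized as follows. Section 2 collects the results we quote and outlines the proof. In Section 3 we bound $c_3$ in terms of a rational polarization, independently of its denominator (Proposition \ref{c3}). We use the argument of Mumford and Reider for vanishing theorems, together with Frobenius pull-backs as in \cite{La}; for another use of Frobenius to bound $\ch_3$ see \cite{LLPZ}. In Section 4 we show that a K\"ahler class with small Seshadri constant lies in a polyhedral cone of bounded complexity (Proposition \ref{cusp}). In Section 5 we prove the theorem for such classes. Section 6 treats all other classes. Its main results are the inequality $c_2(X)\cdot J\le C(J^3)^{1/3}$ (Proposition \ref{c2}) and a procedure that removes divisors of very small volume (Proposition \ref{descent}). Seshadri constants and jets along the diagonal, which we use there, also appear in \cite{Xu}. Section 7 completes the proof and gives the physical consequences.

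Throughout, $\rho$ is the Picard number of $X$. The symbols $\ls$, $\asymp$ and the word \emph{bounded} refer to constants depending only on $r$, $\rho$ and, where it occurs, a parameter $\delta$. For divisor classes, $D\le D'$ means that $D'-D$ is pseudo-effective.

\section{Method of proof}

\begin{hyp}
$X$ is a smooth, projective, simply connected threefold with $K_X=0$, and $J$, $V$ are as in Theorem \ref{main}.
\end{hyp}

\subsection{Movable classes}
We use the minimal model program and log abundance for threefolds freely \cite{KM}, \cite{BCHM}. A \emph{model} is a minimal model of $X$. Models are smooth and are related by flops, so we identify their spaces $N^1$ and their prime divisors. A class is \emph{movable} if it lies in the closed movable cone. A big movable class $A$ is nef on some model $X'$. Computing on $X'$, we put
$$v(A)=(A^3)^{1/3},\qquad c(A)=c_2(X')\cdot A,\qquad \deg_AE=A^2\cdot E,$$
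and we write $\eps(A)$ for the Seshadri constant at a very general point. The functions $v$ and $\eps$ are continuous, homogeneous and monotone for $\le$. For a prime divisor $E$ let
$$\tau_A(E)=\sup\{t: tE\le A\},\qquad \tau(A)=\sup\nolimits_E\tau_A(E).$$
Then $\tau_A(E)\deg_AE\le v(A)^3$. Mixed products $\langle AA'A''\rangle$ are formed by pulling each class back from its nef model to a common resolution. They are monotone in each factor.

A \emph{covering curve} of $E$ is a very general member $f$ of a family of irreducible curves that covers $E$. For $A$ big and movable, $A\cdot f$ is non-negative on every model and is smallest on the nef model. We denote this smallest value by $\langle A\cdot f\rangle$.

An effective divisor is \emph{exceptional} if its Iitaka dimension is zero. It then has at most $\rho$ components and can be contracted after flops. A contracted prime divisor $E$ has contracted rational covering curves with $E\cdot f\ge-3$. In particular, a big class is movable if on every model it is non-negative on all rational covering curves $f$ of prime divisors $E$ with $-3\le E\cdot f<0$.

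We quote the following results.

\smallskip
(A) \emph{Flops} \cite[\S1]{Wi}. To a flop of models one associates a finite list of curve classes $C_i$ in the flopped ray, such that $D^3$ changes by $-\sum(D\cdot C_i)^3$ and $c_2\cdot D$ changes by $2\sum D\cdot C_i$. Each irreducible flopping curve contributes its class to the list, and does so at least twice unless it is a $(-1,-1)$-curve. Together with Miyaoka's theorem this gives, for $A$ big and movable and products taken on $X$,
\begin{equation}\label{flop}
0\le c(A)\le c_2(X)\cdot A,\qquad 0\le v(A)^3-A^3\le (c_2(X)\cdot A)^3 .
\end{equation}

(B) \emph{Surfaces} \cite[\S2]{Wi}, \cite{Wi2}. If $E$ is contracted by an extremal contraction of a model and $c_2\cdot E<0$, then $(E^3,c_2\cdot E)$ is $(7,-2)$, $(8,-4)$ or $(9,-6)$. By (A), every prime divisor on every model has $c_2\cdot E\ge-6$.

(C) \emph{Fibrations} \cite{FHS}, \cite{EFGMS}. The fibrations $X\to B$ with $0<\dim B<3$ form a bounded family.

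(D) \emph{Cone theorems} \cite{Ka}, \cite{To}. Consider the generic fiber of a K3 or abelian fibration of $X$, or a klt Calabi-Yau surface pair. Its automorphism group acts on the nef effective cone with a rational polyhedral fundamental domain.

\smallskip
In a bounded family we stratify the base so that $N^1$, the cubic form and $c_2$ are constant. Any finite collection of data on a geometric generic fiber spreads out, so by Noetherian induction it may be taken to be bounded. We apply this to the chamber decomposition of a cone spanned by finitely many effective divisors \cite{BCHM}. We apply it to (D), where the groups acting are finitely generated. Applied to the minimal model program, it gives the following.

\smallskip
(E) If $X$ is birational to a member of a bounded family, then some model has a very ample divisor $H$ with $H^3\ls1$. Divisors varying in a bounded family have transforms $D\ls H$, and $D\gs H$ if they are big.

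\subsection{Two lemmas}
Put $n=(3^\rho)!$.

\begin{lem}\label{line}
Let $\Sigma$ be a reduced exceptional divisor, possibly zero, and $Y$ a $\mathbb Q$-factorial birational contraction of exactly $\Sigma$. Let $A$ be a class and $E\not\subset\Sigma$ a prime divisor. Let $I$ be the open interval on which the image of $A-tE$ on $Y$ is big and movable, and let $\ph(t)$ be its volume.
\begin{enumerate}
\item On $I$ the function $\ph$ is $C^2$, strictly decreasing and piecewise cubic, with $\ph''\le\frac23\ph'^2/\ph$. We have $\ph'''=-6Z^3$, where $Z$ is the pull-back of $E$, from the flop of $Y$ on which the class is nef, to a model. The divisor $nZ$ is integral, and $\ph'''$ jumps upwards at each flop.
\item If $E+\Sigma$ is exceptional, then $I$ is bounded below and $\ph'=0$ at its left end.
\item Suppose $\ph\ls v^3$ on a subinterval of length $L$, with $L/v$ sufficiently large. Then on the middle half there is no flop, $\ph'''=0$, and $|\ph''|\ls v^3/L^2$.
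\end{enumerate}
\end{lem}

\begin{proof}
In (i) only the integrality is not standard. Choose contracted covering curves $f_j$ of the components $E_j$ of $\Sigma$ with $E_j\cdot f_j\ge-3$. The integer matrix $(-E_i\cdot f_j)$ has non-positive entries off the diagonal. It maps some positive vector to a positive vector, because there is a relatively anti-ample effective exceptional divisor. So it is a non-singular M-matrix, and its determinant is positive and at most the product of the diagonal entries. This product is at most $3^\rho$. The equations $Z\cdot f_j=0$ now show that $nZ$ is integral.

For (ii), $E$ is not movable on $Y$. So it enters the negative part as $t$ decreases, and from then on the volume, which is $C^1$, is constant.

For (iii), third differences on the two outer quarters, together with the monotonicity of $\ph'''$, give $|\ph'''|\ls v^3/L^3$ on the middle half. By (i) this forces $\ph'''=0$ there. A second difference bounds $\ph''$.
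\end{proof}

Let $\al,\be$ be nef classes on a smooth projective threefold, with $\al\be^2>0$. For a torsion-free sheaf $W$ put $\Delta(W)=c_1^2/\mathrm{rk}-2\ch_2$. Let $\si_{\al\be}(W)=\mu_{\max}-\mu_{\min}$, with slopes taken for the curve class $\al\be$. Bogomolov's inequality says that $\Delta(W)\al\ge0$ if $\si_{\al\be}(W)=0$. By the Hodge index theorem,
$$\|\xi\|^2=2(\xi\al\be)^2/(\al\be^2)-\xi^2\al$$
defines a seminorm with $|\xi\xi'\al|\le\|\xi\|\,\|\xi'\|$. We use the same notation on surfaces, omitting $\al$.

\begin{lem}\label{change}
Let $\al,\be_0,\be_1$ be nef with $\al\be_i\be_j\asymp\nu$ for all $i,j$. Then $\Delta(W)\al\gs-\si_{\al\be_0}(W)^2/\nu$. If $\Delta(W)\al\ls1$, then
$$\si_{\al\be_1}(W)\ls\sqrt\nu+\si_{\al\be_0}(W).$$
\end{lem}

\begin{proof}
We may take the classes ample. Put $\be_t=(1-t)\be_0+t\be_1$ and $\si(t)=\si_{\al\be_t}(W)$. This is a convex function. Let $W_i$ be the Harder-Narasimhan factors at $t$, and $\zeta_i=c_1(W_i)/\mathrm{rk}\,W_i-c_1(W)/\mathrm{rk}\,W$. Bogomolov's inequality for the $W_i$ gives $\sum\|\zeta_i\|^2\le\Delta(W)\al+O(\si^2/\nu)$, which proves the first claim. Almost everywhere we have $|\si'|\ls\sqrt\nu\max\|\zeta_i\|\ls\sqrt\nu+\si$. Integrating gives the second claim.
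\end{proof}

\subsection{Outline}
Call a big movable class $A$ \emph{$\delta$-thick} if $\eps(A)\ge\delta v(A)$. We shall fix a small constant $\delta_0$.

If $J$ is not $\delta_0$-thick, it lies close to a fibration. We then show that $V$ itself lies in a bounded family.

If $J$ is $\delta_0$-thick, we replace it by a comparable movable class for which $c_2$ is small and no divisor is small. The estimate of the next section applies to this class.

\section{A bound for the third Chern class}

In characteristic $p$, the \emph{strong slopes} of a bundle are the limits of the normalized Harder-Narasimhan slopes of its iterated Frobenius pull-backs. They are preserved by generically finite pull-back, and Bogomolov's inequality holds for them \cite{La}. In characteristic zero they are the usual slopes.

\begin{lem}\label{restr}
Let $A$ be nef and big on a smooth projective surface $S$, in any characteristic. Let $W$ be a bundle of bounded rank with $c_1=0$ and $c_2\le k$, whose strong slopes are at most $\sqrt{kA^2}$ in absolute value. Then for every smooth curve $C\subset S$,
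$$\mu_{\max}(W|_C)-\mu_{\min}(W|_C)\ls k+\sqrt k\,\|C\| .$$
\end{lem}

\begin{proof}
Let $Q$ be a quotient bundle of $W|_C$ of rank $q$ and degree $-d$. Let $\theta$ be the reciprocal of a positive integer. On a suitable smooth generically finite cover, $\theta C$ becomes an effective Cartier divisor. We divide all intersection numbers by the degree of the cover. The kernel $W'$ of $W\to Q|_{\theta C}$ satisfies
$$\ch_2(W')\ge-k+\theta d+q\theta^2C^2/2 .$$
It lies between $W(-\theta C)$ and $W$, so its strong slopes are $O(\sqrt{kA^2}+\theta A\cdot C)$. Bogomolov's inequality and the Hodge index theorem give $\ch_2(W')\ls k+\theta^2(A\cdot C)^2/A^2$. Hence $\theta d\ls k+\theta^2\|C\|^2$. Take $\theta\asymp\min(1,\sqrt k/\|C\|)$.
\end{proof}

\begin{prop}\label{c3}
Let $W$ be a bundle of rank at most $r$ on $X$ with $c_1(W)=0$. Let $A$ be a rational class which is ample on a model $X'$, and put $\nu=v(A)^3$. Assume that $\deg_AE\gs1$ for all prime divisors $E$, and that
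$$\nu\gs1,\qquad c_2(X)\cdot A\ls1,\qquad c_2(W)\cdot A\ls1,\qquad \si_{AA}(W)\ls\sqrt\nu .$$
Then $|c_3(W)|\ls1$.
\end{prop}

\begin{proof}
Let $Y$ be a common resolution of $X$ and $X'$. On $Y$, the class $A$ is pulled back from $X'$ and $W$ is pulled back from $X$; this is where $\si_{AA}$ is computed. Fix $m$ such that $mA$ is very ample on $X'$, and such that the Harder-Narasimhan filtrations of $W$ and $\Omega_{X'}$ restrict to those on general complete intersections (Mehta-Ramanathan). The implied constants will not depend on $m$.

\step1 \emph{Singularities of divisors.} Let $E\subset X'$ be a prime divisor, $e=\deg_AE$, and $S'\in|mA|$ general. Let $C=E\cap S'$ have delta invariant $\delta_C$, and let $\wt C\subset\wt S$ be obtained by blowing up its singular points until it is smooth. We claim that
\begin{equation}\label{round}
4\delta_C-C^2\ls me^2,\qquad\text{and hence}\qquad\|\wt C\|^2\ls me^2 .
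\end{equation}
The second inequality follows from the first because $\wt C^2\ge C^2-4\delta_C$.

The differential of the equation of $E$ vanishes along the conductor. So $\Omega_{X'}|_{\wt C}$ has a line subbundle of degree at least $b=2\delta_C-C^2$. The bundle $\Omega_{X'}$ is semistable by Yau's theorem, and $c(A)\ls1$ by (\ref{flop}). So Lemma \ref{restr} gives $b\ls m+\sqrt m\,\|\wt C\|$. On the other hand $C^2\le me^2/\nu$, which gives $\|\wt C\|^2\le 3me^2/\nu+2b$. Together these prove (\ref{round}).

Now spread everything out and reduce modulo large primes $p$. Then (\ref{round}) and $e\gs1$ remain true for all prime divisors. For $e\le m$ this holds by constructibility, as these divisors form a family of finite type. For $e>m$ it follows from adjunction, which gives $2\delta_C\le C^2+m^2e+2$. On $Y$, and on general complete intersections in $Y$, strong and ordinary slopes differ by an amount that tends to $0$ as $p\to\infty$ \cite{La}. Let $\Phi$ denote the Frobenius morphism.

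\step2 \emph{A vanishing theorem.} Let $D=pTA$ be integral, where $T$ stays close to a sufficiently large bounded constant. We claim that $H^1(X,\Phi^*W(-D))=0$ for large $p$. A class in this group induces an extension on $Y$,
$$0\to\Phi^*W\to G\to\cO_Y(D)\to0,$$
because the pull-back of $D$ from $X$ exceeds the pull-back from $X'$ by an effective divisor.

Divide all degrees by $\sqrt\nu$, so that $D$ has degree $d=pT\sqrt\nu$. Let $r_i$ and $d_i$ be the ranks and degrees of the Harder-Narasimhan factors of $G$. Then $\sum d_i=d$ and $d_i\ge-O(p)$. Also
$$d^2-O(p^2)\le2\ch_2(G)\cdot A\le\sum d_i^2/r_i+o(1).$$
For $T$ large this forces $r_1=1$, $d_1=d-O(p)$, and $d_i=O(p)$ for $i>1$. So $G$ has a saturated line subsheaf $\cO_Y(D-Z)$ with $Z$ effective of degree $O(p)$. Keeping the term $(D-Z)^2A$ in place of $d_1^2$ in the inequality above gives $\|Z\|\ls p$. These constants do not depend on $T$.

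Suppose $Z$ has a component $E$ that is not exceptional over $X'$. Take $S'$, $\wt S$, $\wt C$ as in Step 1, and let $S\subset Y$ be the preimage of $S'$. Let $\psi\colon\widehat S\to\wt S$ be a blow-up that dominates $S$. Let $\wt W$ and $\wt G$ be the double duals of $\psi_*W$ and $\psi_*G$, and put $\wt Z=\psi_*Z$. By Riemann-Roch,
$$c_2(W|_S)-c_2(\wt W)=\sum\nolimits_x\ell_x,\qquad \ell_x=\mathrm{length}_x(\wt W/\psi_*W)+\mathrm{length}_xR^1\psi_*W,$$
and $W^*$ has the same local terms $\ell_x$. Bogomolov's inequality for $\wt W$ gives $\sum\ell_x\ls m$.

Let $y$ be a local function at $x\in\wt C$ that restricts to a coordinate on $\wt C$. Near $\psi^{-1}(x)$, multiplication by $y^{2\ell_x}$ on $W$ factors through the trivial bundle $\psi^*\wt W$. So $y^{2p\ell_x}$ kills $R^1\psi_*\Phi^*W$, and multiplication by it on $\cO(D)$ lifts locally to $\wt G$.

The map $\cO(D-\wt Z)\to\wt G$ is non-zero along $\wt C$, while its composite to $\cO(D)$ vanishes there. So, on $\wt C$, it lands in $\Phi^*\wt W$ after multiplication by these powers of $y$. Hence
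$$pTme=D\cdot\wt C\le\wt Z\cdot\wt C+\mu_{\max}(\Phi^*\wt W|_{\wt C})+O(pm).$$
By (\ref{round}) the first term on the right is $O(pme)$. The second is at most $p\,\mu_{\max}(\wt W|_{\wt C})+2r\,g(\wt C)$ by \cite{La}. Lemma \ref{restr} and (\ref{round}) give $\mu_{\max}(\wt W|_{\wt C})\ls me$. Since $e\ls p\sqrt\nu$, we have $g(\wt C)\ls me^2/\nu+m^2e\ls pme$. So $T\ls1$, contrary to the choice of $T$.

Thus $Z$ is exceptional over $X'$, and the extension splits outside a subset of codimension two in $X$. It therefore splits on $X$.

\step3 \emph{Riemann-Roch.} By Serre duality, $\chi(\Phi^*W^*(D))\le h^0(\Phi^*W^*(D))$ on $X$. Let $\mu_i$ be the slopes of $W^*$, repeated according to rank. Filter the sections by their order along a general $S'\in|mA|$, and then along a general curve of $|mA|$ in $S'$. This curve avoids the flopped curves. Counting sections on it gives
$$h^0\le\frac{p^3\nu}{6}\sum_i\Big(T+\frac{\mu_i}{\nu}\Big)^3+o(p^3)\le p^3\Big(\frac{\mathrm{rk}\,W}{6}T^3\nu+O(1)\Big),$$
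because $\sum\mu_i=0$ and $\mu_i^2\ls\nu$. Letting $p\to\infty$, we obtain
$$\ch_3(W^*)\le T\,c_2(W)\cdot A+\frac{\mathrm{rk}\,W}{6}T^3(\nu-A^3)+O(1),$$
with products taken on $X$. The right side is bounded by (\ref{flop}). The same argument applies with $W$ and $W^*$ exchanged.
\end{proof}

\section{K\"ahler classes near a fibration}

Let $A$ be big and movable. Consider models with a very ample divisor $H$ such that $H^3\le K$. We call $A$
\begin{itemize}
\item \emph{$K$-polyhedral} if, for some such $H$, it is a non-negative combination of effective divisors of $H$-degree at most $K$;
\item \emph{$K$-central} if $H/K\le A/v(A)\le KH$ for some such $H$.
\end{itemize}
We omit $K$ when it is bounded. A central class has $\tau(A)\ls v(A)$ and $c(A)\ls v(A)$.

By the chamber decomposition, a polyhedral class has the form $\sum t_iN_i$ with $t_1\ge t_2\ge\dots>0$. Here the $N_i$ are boundedly many semiample Cartier divisors of bounded degree, on a model lying in a bounded family. Let $l\le k$ be the first indices such that $(N_1+\dots+N_l)^2\not\equiv0$ and $N_1+\dots+N_k$ is big. Rescale so that $t_k=1$. Then
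\begin{equation}\label{shape}
A=\al_0+uG+tF,\qquad \al_0=\sum\min(t_i,1)N_i,\qquad u,t\ge0 .
\end{equation}
The class $\al_0$ is bounded and $\al_0\gs H$.

The term $uG$ occurs only if $l<k$. Then $u=t_l-1$, and $G$ is a combination of $N_1,\dots,N_{k-1}$ with coefficients in $[0,1]$, the first $l$ being $1$. The term $tF$ occurs only if $l>1$. Then $F=N_1$ and $F^2\equiv0$. If $l<k$, both $G$ and $F$ come from the base of a genus one fibration with fiber $f$, and $G^2\equiv\la f$ with $\la\asymp1$.

\begin{lem}\label{fiber}
Let $A$ be big and movable. Let $Z\ne0$ be a nef effective Cartier divisor on a model.
\begin{enumerate}
\item If $Z^2\not\equiv0$, then $\langle AZZ\rangle\gs\eps(A)$. If $Z$ defines a genus one fibration with fiber $f$, then $A\cdot f\ls\langle AZZ\rangle$.
\item If $Z^2\equiv0$, then $Z$ defines a fibration with general fiber $F\ls Z$. The class $A|_F$ is nef, and $(A|_F)^2\le e+e^4/v(A)^6$, where $e=\deg_AF$.
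\end{enumerate}
\end{lem}

\begin{proof}
If $Z$ is big, then $\eps(Z)\ge1/3$ by \cite{EKL}, which gives (i). Otherwise, by (C), the fiber class has bounded divisibility. So $f\ls Z^2$ or $F\ls Z$. This completes (i), since $\eps(A)\le A\cdot f$.

In (ii), $A|_F$ is nef because $A$ is movable. Let $\wt F$ be a common resolution of $F$ and of its transform on the nef model of $A$. The pull-back of $A$ from the nef model is $A|_F-\sum m_ie_i$, where $K_{\wt F}=\sum e_i$ and $m_i\ge0$. Adjunction and the Hodge index theorem on that model give $\sum m_i\le A\cdot F^2\le e^2/v(A)^3$. Finally $(A|_F)^2=e+\sum m_i^2$.
\end{proof}

\begin{prop}\label{cusp}
There is a constant $\delta_0>0$ such that every big movable class with $\eps(A)\le\delta_0v(A)$ is polyhedral.
\end{prop}

\begin{proof}
For $x$ very general, let $B_t(x)$ be the base locus of the $\mathbb Q$-divisors in the class $A$ that have multiplicity greater than $t$ at $x$. Let $a_i$ be the first $t$ with $\dim_xB_t(x)\ge i$. These are the successive minima of Ambro and Ito \cite{AI}. They are homogeneous and monotone in $A$, and they satisfy
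$$a_1=\eps(A),\qquad a_1a_2a_3\le v(A)^3\le6a_1a_2a_3 .$$
We also use the differentiation lemma of \cite{EKL}, \cite{Na}. It says that the divisors defining $B_{t'}(x)$ have multiplicity at least $t'-t$ along each component of $B_t(x)$ through $x$.

To construct the fibrations below we may replace $A$ by a nearby ample rational class. Choose constants $1\ll M\ll M'$. For small $\delta_0$, one of the following two cases occurs.

\smallskip
\underline{$a_2\ge Ma_1\colon$} Let $\gamma\ni x$ be a curve with $A\cdot\gamma<2a_1\,\mathrm{mult}_x\gamma$. It is a component of $B_t(x)$ for $t=a_2/2$. The divisors defining this locus have multiplicity at least $t-2a_1>2a_1$ along $\gamma$. So for $y\in\gamma$ very general, every analogous curve through $y$ lies in $B_t(x)$, and hence equals $\gamma$. It follows that $A\cdot\gamma<2a_1$, and that these curves are the fibers of a rational map.

The curve $\gamma$ is generically an isolated log canonical center of a divisor numerically equivalent to $O(1/a_2)A$. Subadjunction \cite{Ka2} gives $2g(\gamma)-2\ls a_1/a_2$. Since $X$ is not uniruled, $g(\gamma)=1$. As $K_X=0$, the general fiber then misses the indeterminacy locus.

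Flatten the map, and take the semiample model of the pull-back of an ample divisor. This gives a genus one fibration $\pi\colon X'\to B$ of a model that maps no divisor to a point. After flops over $B$, the class $A$ is $\pi$-nef. Put $d=A\cdot f\ls a_1$ and $\be_0=\pi_*(A^2)/2d$. The class $\be_0$ is big, and it does not depend on the choice of the relative nef model.

The surface $B$ carries a klt Calabi-Yau pair. Apply (C) and (D) to the positive part of $\be_0$, noting that this positive part contracts the negative part. We obtain a very ample $h$ with $h^2\ls1$ such that $\be_0$ is a non-negative combination of curves of bounded $h$-degree.

We may assume that $X'$ has a very ample divisor $H$ of bounded degree with $\pi^*h\ls H$. Indeed, by (C) the generic fiber maps with bounded degree to its Jacobian. So $X'$ is birational to a cover of $B\times\PP^1$ of bounded degree. This cover is branched over the discriminant and over a divisor determined by the $j$-function. The canonical bundle formula bounds the $h$-degrees of the discriminant and of the poles of $j$ in terms of $-K_B\cdot h$. So (E) applies.

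A divisor $\xi$ of degree zero on the generic fiber defines a translation. It is a birational automorphism of $X'$, and it adds $d\xi$ to the restriction of $A$. After such a translation, $A$ is $O(d)$ modulo vertical divisors. Since $A$ is non-negative on the fiber components covering these divisors, Zariski's lemma gives
$$A=A'+\pi^*\be,\qquad A'=O(d),\qquad \be=\be_0+O(d).$$
The class $A'$ has fiber degree $d$. So for a bounded $b$, the class $A'+bd\,\pi^*h$ is a non-negative combination of effective divisors of bounded degree. For every curve $\Gamma\subset B$ we have $A\cdot H\cdot\pi^*\Gamma\ge0$. So, after enlarging $b$, the class $\be_0+bdh$ is nef.

As in (\ref{shape}), write $\be_0+bdh=sh'+s'F_B$. Here $h'\asymp h$, and $F_B$ is zero or a bounded fiber class on $B$. If $s/d$ exceeds a suitable bounded constant, then $\be-bdh$ is a non-negative combination of curves of bounded degree, and $A$ is polyhedral. Otherwise $A\le O(d)H+s'\pi^*F_B$. This gives $a_2\ls d\ls a_1$, which is impossible for $M$ large.

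\smallskip
\underline{$a_2<Ma_1$ and $a_3\ge M'a_2\colon$} By differentiation there is a prime divisor $F\ni x$ with $\tau_A(F)\ge a_3-a_2$. It moves, and $e=\deg_AF\ls a_1a_2$. So $\langle AFF\rangle\le e^2/v(A)^3\ls a_1/M'$. By Lemma \ref{fiber}, $F$ is the fiber of a K3 or abelian fibration of a model. Moreover $(A|_F)^2\ls a_2^2$, while $\eps(A|_F)\ge a_2/M$.

Use (D) to move $A|_F$ into a bounded fundamental domain. The ratio of the Seshadri constant to the norm tends to zero at the isotropic rays of this domain. So $A|_F/a_2$ lies in a fixed compact subset of the open positive cone. In the abelian case, translations then reduce the $\mathrm{Pic}^0$-component of $A$ on the generic fiber to $O(a_2)$. Zariski's lemma again controls the vertical part, so $A=A'+tF$ with $A'=O(a_2)$.

For a bounded $b$, the class $A'+ba_2F$ is a non-negative combination of effective divisors of bounded degree. Since $a_3\ls a_2+\max(t,0)$, we have $t\ge ba_2$ for $M'$ large. So $A$ is polyhedral.
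\end{proof}

\begin{cor}\label{central}
A $\delta$-thick class $A$ is central in each of the following cases:
\begin{enumerate}
\item $\eps(A)\le\delta_0v(A)$;
\item $\delta v(A)D\le A$ for an effective integral divisor $D$ that is not exceptional.
\end{enumerate}
\end{cor}

\begin{proof}
(i)$\colon$ Write $A$ as in (\ref{shape}). Restricting to fibers gives $\eps(A)\ls1$, while $v(A)^3\gs1+u+t$. So $u$ and $t$ are bounded.

(ii)$\colon$ Normalize $v(A)=1$. Let $Z$ be $n$ times the positive part of $D$. It is integral, as in Lemma \ref{line}, and $Z\ls A$.

Suppose $Z$ is big. Its volume is bounded, so a bounded multiple defines a birational morphism by effective base point freeness. By (E) we get $H\ls Z\ls A$. Then $A\cdot H^2\ls1$, so $A\ls H$.

Suppose $Z$ is not big. By Lemma \ref{fiber}, $\eps(A+uZ)\ls1$ for all $u\ge0$, while the volume tends to infinity with $u$. We may assume that (i) fails for $A$. Then for some $u$ the class $A+uZ$ has $\eps=\delta_0v$. It has bounded volume, and it is central by (i). Hence $u\deg_AZ\ls1$, and Siu's inequality gives $uZ\ls A$. So $A\asymp A+uZ$ is central.
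\end{proof}

\section{Semistable bundles near a fibration}

\begin{lem}\label{conc}
Let $\al$ be ample, and let $x$ and $\al-x$ be nef. For the norm defined by $\be=\al$,
$$|\xi x^2|\ls\|\xi\|\sqrt{\al^3},\qquad-\xi^2x\ls\|\xi\|^2 .$$
\end{lem}

\begin{proof}
Normalize $\al^3=\|\xi\|=1$. For $z=x$ and $z=\al-x$, the form $Q_z(\xi)=(\xi z\al)^2/(z\al^2)-\xi^2z$ is non-negative by the Hodge index theorem. Also $|\xi z\al|\le\|z\|\ls z\al^2$. So $Q_x(\xi)+Q_{\al-x}(\xi)\ls1$, which gives the second inequality. Since $Q_x(x)\le1$, the Cauchy-Schwarz inequality for $Q_x$ gives the first.
\end{proof}

\begin{prop}\label{poly}
If $J$ is polyhedral, then $V$ lies in a bounded family. In particular $|c_3(V_1)|\ls1$.
\end{prop}

\begin{proof}
Write $J=\al_0+uG+tF$ as in (\ref{shape}), with absent terms set to zero. Since $J$ is ample, the model is $X$ and $\al_0$ is ample. We have $c_2(V)\cdot H\ls1$. So by the boundedness theorem for reflexive sheaves \cite{La}, it suffices to bound $\si_{HH}(V)$.

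\step1 \emph{Removing $u$.} Let $R$ be a large constant. For $\min(u,R)\le s\le u$ put
$$\al_s=\al_0+sG,\qquad\be_s=\al_0+(2u-s)G .$$
Then $\al_s(\be_s+2tF)=J^2-((u-s)G+tF)^2$. This curve class equals $J^2$ at $s=u$, and it always differs from $J^2$ by a multiple of $f$. We claim that $V$ is semistable for all these classes.

Semistability is a closed condition in $s$. To see that it is open, suppose it holds at some $s\ge R$. Let $\xi$ be the first Chern class of a saturated subsheaf of degree zero. By Grothendieck's boundedness lemma it is enough to show $\xi\cdot f=0$.

Bogomolov's inequality gives $-\xi^2\al_s\ls c_2(V)\al_s\ls s$. Write $\xi=\xi'+aF$ with $\xi'\al_s\be_s=0$. The condition that the degree is zero reads $aF\al_s\be_s+2t\,\xi\al_sF=0$. So $a\,\xi\al_sF\le0$, and therefore $-\xi'^2\al_s\le-\xi^2\al_s\ls s$.

With $w=2u-s$ we have $\al_s^3\asymp s^2$, $\al_s^2\be_s\asymp sw$ and $\al_s\be_s^2\asymp w^2$. So the norms defined by $(\al_s,\be_s)$ and $(\al_s,\al_s)$ are comparable, and $\|\xi'\|\ls\sqrt s$. Lemma \ref{conc} with $x=sG$ gives $|\xi\cdot f|=|\xi'\cdot f|\ls s^{-1/2}$. This integer vanishes if $R$ is large, which proves the claim.

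Now take $s=\min(u,R)$ and rescale $\be_s$ and $t$. Then $V$ is semistable for a class $\al(\be+tF)$. Here $\al=\al_s$ and $\be$ are bounded nef classes with $\al\gs H$ and $\al\be^2\asymp1$.

\step2 \emph{Removing $t$.} Decrease $t$ to $0$. Whenever a sheaf becomes strictly semistable, replace it by a saturated subsheaf of the same slope and the quotient. After fewer than $r$ replacements we obtain a filtration of $V$ whose factors $W_i$ are $\al\be$-semistable. Moreover
\begin{equation}\label{walls}
\Delta(V)=\sum\Delta(W_i)-\sum w_j\zeta_j^2,\qquad w_j\asymp1,
\end{equation}
where $\zeta_j$ is the difference of the two classes $c_1/\mathrm{rk}$ at the $j$-th replacement. All the terms have non-negative degree on $\al$, so each has bounded degree on $\al$.

Write $\zeta_j=\zeta_j'+a_jF$ with $\zeta'_j\al\be=0$. As in Step 1, $\|\zeta_j'\|\ls1$ and $a_j\,\zeta_j\al F\le0$. Also $a_j=0$ if $\zeta_j\al F=0$. By Lemma \ref{conc} with $x=F$, the numerical classes $\zeta_j|_F$ lie in a fixed finite set.

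Suppose the $a_j$ are unbounded along a sequence of examples. Pass to a subsequence on which the lattice, the classes $N_i$ and $\zeta_j|_F$, and the signs of $\zeta_j\al F$ are constant. Let $\al'$ be the class $\al$ of its first member. In this paragraph constants may depend on $\al'$. The Hodge index theorem gives $\zeta_j'^2\al'\ls1$. So
$$-\zeta_j^2\al'\ge2|a_j|\,|\zeta_j\al'F|-O(1),$$
where $\zeta_j\al'F$ is a fixed number, non-zero unless $a_j=0$. By Lemma \ref{change}, $\si_{\al\al'}(W_i)\ls1$, and hence $\Delta(W_i)\al'\gs-1$. But $\Delta(V)\al'\ls1$ by (\ref{anom}). So (\ref{walls}) bounds the $a_j$, which is a contradiction.

Thus the $a_j$ are bounded, and so is $\si_{\al\be}(V)$. Applying Lemma \ref{change} twice bounds $\si_{\al H}(V)$ and then $\si_{HH}(V)$.
\end{proof}

\section{K\"ahler classes away from fibrations}

In this section $A$ is $\delta$-thick and $v=v(A)$.

\subsection{Positivity of the cotangent bundle}

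\begin{lem}\label{gen}
Let $A$ be ample and rational. For some $t\ls1/v$ and arbitrarily large $j$, the bundle $\Sym^j\Omega_X(jtA)$ is generically generated by global sections.
\end{lem}

\begin{proof}
Fix a large bounded integer $N$, and let $k$ be large and divisible. Filter the sections of $kA\boxtimes NkA$ on $X\times X$ by their order along the diagonal. The $j$-th graded piece is a space $U_j$ of sections of $\Sym^j\Omega_X((N+1)kA)$. Let $b_j$ be the rank of the subsheaf it generates. Then $b_j\le p_j$, where $p_j$ is the dimension of the $j$-th graded piece of $H^0(kA)$ for the order at a general point.

Each $\Sym^j\Omega_X$ is semistable of degree zero on a fixed very general complete intersection curve. Counting sections as in Step 3 of Proposition \ref{c3} gives
$$\dim U_j\le b_j(N+1)^3h^0(kA)(1+o(1)),$$
uniformly in $j$. Since $\sum\dim U_j=h^0(kA)h^0(NkA)$ and $\sum p_j=h^0(kA)$, we get
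$$\sum(p_j-b_j)\le(3/N+o(1))\,h^0(kA).$$

For $j\le2\delta vk/3$ the divisor $kA$ generates $j$-jets at a general point, so $p_j=\binom{j+2}{2}$. Hence there is a $j$ between $\delta vk/3$ and $2\delta vk/3$ with $b_j\ge(1-O(1/N))\binom{j+2}{2}$. For $N$ large, the corresponding system of plane curves of degree $j$ has no base point of multiplicity $j/4$ or more.

Let $\xi$ be the tautological class on $P=\PP(\Omega_X)$, and put $t_0=(N+1)k/j\ls1/v$. Multiplying a general member of $|U_j|$ by $4/j$ gives an effective divisor $\Gamma\sim_{\mathbb Q}4\xi+4t_0A$ which is klt on the general fiber. We have $K_{P/X}+\Gamma\sim_{\mathbb Q}\xi+4t_0A$. Pass to a smooth finite cover of $X$ on which $4t_0A$ is $\mathbb Q$-linearly equivalent to a Cartier divisor. The direct image of a relative adjoint line bundle with generically klt boundary is weakly positive (Viehweg, Campana; see \cite{PT}). So $\Omega_X(4t_0A)$ is weakly positive. Using the trace of the cover, any rational $t>4t_0$ has the required property.
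\end{proof}

\begin{lem}\label{nef}
Let $A$ be ample and rational. There is a proper closed subset $\Xi\subset X$ such that:
\begin{enumerate}
\item $\mu_{\min}(\Omega_X|_\gamma)\gs-A\cdot\gamma/v$ on the normalization of every curve $\gamma\not\subset\Xi$;
\item $\tau_A(E)\gs v$ for every prime divisor $E\subset\Xi$.
\end{enumerate}
In particular, rational curves not contained in $\Xi$ have $A\cdot\gamma\gs v$.
\end{lem}

\begin{proof}
Take $j$ and $t$ from Lemma \ref{gen}. Let $\Xi$ be the image of the set of points of $P$ at which every member of $|j(\xi+tA)|$ has multiplicity at least $j/6$.

(i)$\colon$ Suppose $\mu_{\min}(\Omega_X|_\gamma)=-a$ with $a>2tA\cdot\gamma$. Since $c_1=0$, we have $\mu_{\max}(\Omega_X|_\gamma)\le2a$. A finite cover of $\gamma$ lifts to $P$ with normalized $\xi$-degree arbitrarily close to $-a$. On this lift the normalized slopes of $\Omega_P$ are at most $3a$. A member of our system with multiplicity $\mu$ along the lift gives a non-zero section of $\Sym^\mu\Omega_P\ox\cO(j\xi+jtA)$ on it. So $3a\mu\ge ja/2$, and $\gamma\subset\Xi$.

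(ii)$\colon$ Choose $q=\binom{j+2}{2}$ generically independent sections of $\Sym^j\Omega_X(jtA)$. Their determinant is a non-zero section of $qjtA$. Restrict to a general disc transverse to $E$, and center the fiber coordinates at a point where all members have multiplicity at least $j/6$. The coefficient of a monomial of degree $i$ then vanishes to order at least $j/6-i$ on the disc. So the determinant vanishes along $E$ to order $\gs j^3$, which gives $\tau_A(E)\gs1/t$.

The last assertion holds because $\mu_{\min}(\Omega_X|_\gamma)\le-2$ on a rational curve.
\end{proof}

\subsection{Rational curves on divisors}

\begin{lem}\label{rat}
Let $E$ be a prime divisor and $\tau=\tau_A(E)$. There is a big movable class $A_E\le A$ such that
$$\langle A_E\cdot f\rangle\gs\max(v,\tau)$$
for every rational covering curve $f$ of $E$. If $\tau/v$ is sufficiently large, we can moreover arrange the following: $A_E\ge A/2$, and $A-A_E$ is an effective divisor in which $E$ has coefficient $\gs\tau$ and every component $E'$ has $\tau_A(E')\ge\tau/2n$.
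\end{lem}

\begin{proof}
For $0\le t<\tau$ let $A-tE=P(t)+N(t)$ be the divisorial Zariski decomposition. Put $\ph(t)=v(t)^3=\vol P(t)$ and $e(t)=-\ph'(t)/3=\deg_{P(t)}E$. The negative part $N(t)$ is convex in $t$, vanishes at $0$, and does not contain $E$. So its support $\Sigma(t)$ increases, and is constant on at most $\rho+1$ intervals. Lemma \ref{line} applies on each of them, with $Z=E+N'(t)$. By convexity and integrality,
\begin{equation}\label{drag}
P(t)\ge\frac{\tau-t}{n}\,(E+\Sigma(t)).
\end{equation}

\step1 \emph{A stopping time.} Let $c_0$ be a small constant. Let $t_1$ be the infimum of the times at which one of the following holds:
$$\tau-t\le c_0v(t),\qquad\eps(P(t))\le\delta_0v(t),\qquad E+\Sigma(t)\text{ is not exceptional}.$$
For $t<t_1$ we have $e(t)\le\ph(t)/(\tau-t)\ls v(t)^2$. We claim that $e(s)\ls e(t)$ whenever $s\le t<t_1$.

It suffices to prove this when $\Sigma$ is constant on $[s,t]$. Extend $\ph$ to the left as in Lemma \ref{line}. Then $\ph''$ is convex, and by Lemma \ref{line}(ii) it is non-positive at the left end. So $e$ does not decrease until the last time $s_1\le t$ with $\ph''(s_1)\le0$. After $s_1$ we have $\ph'''\ge6/n^3$, so $t-s_1\ls\ph''(t)$. Hence
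$$e(s_1)-e(t)\ls\ph''(t)^2\ls e(t)^4/v(t)^6\ls e(t),$$
which proves the claim.

Since $v(t)\to0$ as $t\to\tau$, the claim shows that $t_1<\tau$. Integrating it gives $v^3\ls v(t_1)^3+\tau v(t_1)^2$. So
$$v(t_1)\gs\la:=\big(v^3/\max(v,\tau)\big)^{1/2}.$$

The class $P(t_1)$ is $\min(\delta,\delta_0)$-thick. If the first condition holds at $t_1$, choose $D$ rational and ample on a model, with $P(t_1)/2\le D\le P(t_1)$. For $c_0$ small, $E$ is not contained in the set $\Xi$ of Lemma \ref{nef} for $D$. If the first condition fails, then $P(t_1)$ is central by (\ref{drag}) and Corollary \ref{central}. In that case let $D\le P(t_1)$ be a multiple $\gs v(t_1)H$. In both cases $D\le A$ is movable and $\langle D\cdot f\rangle\gs\la$. If $\tau\ls v$ we take $A_E=D$.

\step2 \emph{The case where $\tau/v$ is large.} For $t\le\tau/2$ we have $P(t)\ge A/2$, and $P(t)$ is not central. So $t_1\ge\tau/2$. By Lemma \ref{line}(iii) there is an interval in $[0,\tau/2]$ of length $\gs\tau$, with midpoint $t_*$, on which
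$$P(t)=P(t_*)-(t-t_*)Z$$
is nef on a single model $X'\to Y$. On this interval $Z^3=0$ and $|P(t_*)Z^2|\ls v^3/\tau^2$. The convex function $\ph''$ is constant there, so it attains its minimum there. This minimum is negative by Lemma \ref{line}(ii). So $P(t_*)Z^2<0$.

Put $A_E=P(t_*)$. The assertions about $A-A_E$ follow from (\ref{drag}). Let $f$ be a rational covering curve of $E$ on $X'$. If $Z\cdot f\ne0$, then $|Z\cdot f|\ge1/n$. Nefness on the interval then gives $A_E\cdot f\gs\tau$.

It remains to exclude $Z\cdot f=0$. On a resolution $\wt E$ of $E$, the class $Z$ has square $Z^3=0$. It is non-zero, because $A_EZE=A_EZ^2<0$. The curve $f$ is nef, so by the Hodge index theorem it is proportional to $Z|_{\wt E}$, and $f^2=0$. Thus $f$ is the fiber of a ruling. A ruling has a section and $nZ$ is Cartier, so
$$A_E\cdot f\le n\,|A_EZ^2|\ls v^3/\tau^2 .$$
On $Y$, the image of $f$ has degree zero on $E$. So it is non-negative on all effective divisors. For the class $D\le A$ of Step 1, the negativity lemma now gives
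$$\la\ls D\cdot f\le D_Y\cdot f\le A_Y\cdot f=A_E\cdot f\ls v^3/\tau^2 .$$
This means $\tau\ls v$, a contradiction.
\end{proof}

\begin{lem}\label{surf}
Let $D$ be nef and big on a model $X'$, let $E$ be a prime divisor, and put $e=\deg_DE$. Suppose $D\cdot f\ge\la$ for all rational covering curves $f$ of $E$. Put $b=e/\la+e^2/D^3$.
\begin{enumerate}
\item Every curve in $\mathrm{Sing}\,E$ has $D$-degree $\ls b$.
\item Suppose $D$ is ample and rational, $m$ is large and divisible, and $S\in|mD|$ is general. Then $\mu_{\max}(TX')\ls mb$ on the normalization of $E\cap S$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\wt E$ be a resolution of $E$. If $\mu_{\max}(T\wt E)>0$, bend and break gives a rational covering curve of degree $\ls e/\mu_{\max}(T\wt E)$ \cite{SB}. So $\mu_{\max}(T\wt E)\ls e/\la$. By adjunction, the conductor has degree $E^2D-K_{\wt E}D\ls b$. This proves (i).

For (ii), consider the maps $T\wt E\to TX'\to\cO(E)$ on the curve. The image of the second map has degree at most $mE^2D\le mb$. Its kernel contains $T\wt E$, and the colength is the order of the Jacobian ideal minus that of the conductor. For a plane curve singularity this difference is at most the sum over the branches of the multiplicity minus one. So the colength is at most the degree of the conductor on the curve, which is $O(mb)$. Now apply Mehta-Ramanathan to $T\wt E$.
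\end{proof}

\subsection{The second Chern class}

\begin{prop}\label{c2}
Every $\delta$-thick class satisfies $c(A)\ls v(A)$.
\end{prop}

\begin{proof}
We may assume that $A$ is not central. Let $c_1>0$ be a small constant. By Corollary \ref{central}(ii), at most $\rho$ prime divisors $E_i$ have $\tau_A(E_i)\ge c_1v$. Let $D$ be the sum of $A+\sum A_{E_i}$ and a small movable class, chosen so that $D$ is rational and ample on a model $X'$. Then $A\le D\le(\rho+2)A$, and $c(A)\le c(D)$ by (\ref{flop}).

Apply Lemma \ref{nef} to $D$. If $c_1$ is small, the divisors in $\Xi$ are among the $E_i$. These have $\deg_DE_i\ls v^2$, so Lemma \ref{surf} applies to them with $b\ls\deg_DE_i/v$. A curve on a general $S\in|mD|$ is either not contained in $\Xi$ or is one of the $E_i\cap S$. So $\Omega_{X'}(tD)$ is nef on $S$ for some $t\ls1/v$. The inequality $c_2\le c_1^2$ for nef bundles gives $c(D)\le6t^2D^3\ls v$.
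\end{proof}

\begin{prop}\label{descent}
There is a constant $K$ with the following property. Let $A$ be ample on $X$ and $\delta_0$-thick, with $\tau(A)\ge Kv$. Then there are an ample class $A^-\ge A/2$ on $X$ and a prime divisor $E$ such that
$$A-A^-\gs vE,\qquad c_2(X)\cdot A^-=c_2(X)\cdot A .$$
\end{prop}

\begin{proof}
The class $A$ is not central. So the prime divisors with $\tau_A\ge v$ are exceptional, and there are at most $\rho$ of them. Let $K'$ be a large constant and $K=K'^{\,\rho+1}$. Then there is a $\theta$ with $K'v\le\theta\le Kv$ such that no value of $\tau_A$ lies in $[\theta/K',\theta)$. Let $\cT\neq\emptyset$ be the set of prime divisors with $\tau_A\ge\theta$. Let $D$ be the average of the classes $A_E$ for $E\in\cT$. By Lemma \ref{rat}, $D\ge A/2$, and $A-D$ is an effective divisor supported on $\cT$, with coefficients $\gs v$. Fix $E\in\cT$ and put $\tau=\tau_A(E)$.

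\step1 \emph{$D+sE$ is movable for $|s|\le c\tau$, where $c$ is a small constant.} These classes are big and comparable to $A$. Let $f$ be a rational covering curve of a prime divisor $E'$ on some model, with $-3\le E'\cdot f<0$. It suffices to show $\tau|E\cdot f|\ls D\cdot f$.

For $E'=E$ this follows from Lemma \ref{rat}. For $E'\ne E$ we have $E\cdot f\ge0$. The class $D-\frac\tau2E$ is pseudo-effective, and its negative part contains $E'$ with coefficient at most $\tau_A(E')$. So
$$\tfrac{\tau}{2}\,E\cdot f\le D\cdot f+3\tau_A(E').$$
If $E'\in\cT$, the last term is $\ls D\cdot f$ by Lemma \ref{rat}. If $E'\notin\cT$, it is less than $\tau/4$, and $E\cdot f$ is an integer. In both cases the required inequality follows.

\step2 \emph{The invariants of $E$.} Let $X'$ be a model on which $D$ is nef. By Lemma \ref{line}(iii) with $\Sigma=0$, the class $D+sE$ is nef on $X'$ for $|s|\le c\tau/2$, and $E^3=0$. By Proposition \ref{c2} we have $0\le c_2(X')\cdot(D+sE)\ls v$ in this range. So the integer $c_2(X')\cdot E$ is zero.

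We have $\deg_DE\ls v^3/\tau$. By Lemma \ref{surf}(i), every curve $C\subset\mathrm{Sing}\,E$ has $D\cdot C\ls v^3/\tau^2$. Nefness gives $\tau|E\cdot C|\ls D\cdot C$. Hence
\begin{equation}\label{sing}
E\cdot C=0\qquad\text{for all curves }C\subset\mathrm{Sing}\,E .
\end{equation}

\step3 \emph{No flopping curve on $X'$ is negative on $E$.} Suppose there is one. Start the $E$-directed minimal model program with this flop. After finitely many flops $E$ becomes contractible. By (A) we then have $E^3=\sum a_i^3$ and $c_2\cdot E=-2\sum a_i<0$, with positive integers $a_i$. By (B) the list of the $a_i$ is $(2)$ or $(1,2)$. So every flopped curve is a $(-1,-1)$-curve, and one of them has $E\cdot C=-2$.

Along a $(-1,-1)$-curve with $E\cdot C=-a$, the linear term of the equation of $E$ is a section of $\cO(1-a)^{\oplus2}$. For $a=2$ it vanishes, so the curve lies in $\mathrm{Sing}\,E$. By (\ref{sing}), the first flop is therefore the flop of a single curve with $a=1$. Along this curve the linear term is non-zero, again by (\ref{sing}), and so it vanishes nowhere. Thus $E$ is smooth along the curve, and the flop just blows the curve down on $E$. So (\ref{sing}) still holds after the flop. But the second flop has $a=2$, which is a contradiction.

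\step4 The segment from $D$ to $A$ consists of big movable classes. It could leave the nef cone of $X'$ only through a flopping wall whose curves are negative on some $E\in\cT$. Step 3 excludes this, so $A$ is nef on $X'$. Since $A$ is ample on $X$, we have $X'=X$. By Step 2, $c_2(X)\cdot D=c_2(X)\cdot A$. Take $A^-=(A+D)/2$.
\end{proof}

\section{The number of generations}

\subsection{Proof of Theorem \ref{main}}
By Propositions \ref{cusp} and \ref{poly} we may assume that $J$ is $\delta_0$-thick.

\step1 Starting from $J$, apply Proposition \ref{descent} for as long as $\tau\ge Kv$. Each new class is $\delta_0/2$-thick. If it again has $\tau\ge Kv$, then it is not central, provided $K$ is large. So it is $\delta_0$-thick by Corollary \ref{central}(i), and we can continue.

By Proposition \ref{c2}, all these classes have $v\gs c_2(X)\cdot J$. This number is positive by Yau's theorem, as $X$ is simply connected. So each step lowers the degree with respect to a fixed ample class by a definite amount, and the process stops. We obtain an ample class $D\le J$ on $X$. After rescaling $J$ and $D$ by the same factor,
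$$v(D)=1,\qquad\tau(D)\ls1,\qquad c_2(X)\cdot J=c_2(X)\cdot D\ls1 .$$

\step2 Consider effective real divisors $Z\le D$, and let $|Z|$ denote the sum of the coefficients. By Carath\'eodory's theorem we may assume that $Z$ has at most $\rho+1$ components, without changing its class or $|Z|$. So $|Z|\le(\rho+1)\tau(D)\ls1$.

For a small constant $\eta>0$, maximize $\vol(D-Z)+\eta|Z|$. The maximum is attained. Indeed, in a maximizing sequence the components of unbounded degree have coefficients tending to zero and can be dropped. The remaining components lie in finitely many classes.

At the maximum $D-Z$ is big, since $\eta$ is small. It is movable, since otherwise we could add its negative part to $Z$. Differentiating in the direction of a prime divisor $E$ gives $\deg_{D-Z}E\ge\eta/3$. By (B) we have $c_2(X)\cdot(D-Z)\le c_2(X)\cdot D+6|Z|\ls1$.

Let $A$ be the sum of $J+D-Z$ and a small movable class, chosen so that $A$ is rational and ample on a model. Then $J\le A\le3J$ and $\nu=v(A)^3\ge1$. Also $c_2(X)\cdot A\ls1$, and $\deg_AE\gs1$ for all $E$, because adding a movable class does not decrease degrees.

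\step3 All mixed products of $J$ and $A$ are $\asymp\nu$. By (\ref{anom}), $c_2(V)\cdot J\ls1$ and $c_2(V)\cdot A\ls1$. Apply Lemma \ref{change} on a common resolution, first with $\al=J$ and then with $\al=A$. This gives $\si_{AA}(V)\ls\sqrt\nu$. The same lemma gives $c_2(V_2)\cdot A\gs-1$, so $c_2(V_1)\cdot A\ls1$. Proposition \ref{c3} now gives $|c_3(V_1)|\ls1$.

The bound depends only on $r$ and $\rho$. By \cite{Xu}, the Picard numbers of Calabi-Yau threefolds are bounded by an absolute constant. \qed

\subsection{Heterotic compactifications}
Consider the $E_8\times E_8$ string on a threefold $X$ of holonomy $SU(3)$. Let the visible and hidden bundles $V_1$ and $V_2$ be polystable, with structure groups in the standard subgroups $SU(n_i)\subset E_8$. The anomaly condition is
$$c_2(X)-c_2(V_1)-c_2(V_2)=[W],$$
where $W$ is the effective curve wrapped by fivebranes.

\begin{cor}
There is an absolute constant that bounds the net number of generations $|c_3(V_1)|/2$ of all such compactifications with $W=0$. The same bound holds if no component of $W$ is an isolated rational curve.
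\end{cor}

\begin{proof}
The group $\pi_1(X)$ is finite. Passing to the universal cover preserves the hypotheses and multiplies $c_3$ by a positive integer. A movable class can be negative only on isolated rational curves. So (\ref{anom}) holds for $V=V_1\oplus V_2$, which has bounded rank.
\end{proof}

In particular, the corollary applies to all solutions with $[W]=0$ obtained by bundle extensions as in \cite{AC}, over every rational base and in every stability chamber.

\begin{rem}
The constant is not effective, because of the boundedness arguments in Sections 4 and 5. It bounds the index of $V_1$; we make no claim about $h^1(V_1)$ and $h^1(V_1^*)$ separately. Fivebranes on isolated rational curves can violate (\ref{anom}), and that case is not covered.
\end{rem}

\end{document}
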